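\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AN}{\mathbf{A}_{\mathbb{N}}}
\newcommand{\Gml}{\mathbf{G}_m^{\log}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\ul}[1]{{\underline{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\lCor}{\mathbf{lCor}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ltr}{\mathrm{ltr}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\sNis}{\mathrm{sNis}}
\newcommand{\dNis}{\mathrm{dNis}}
\newcommand{\Shtr}{\mathbf{Shv}^{\tr}_{\Nis}}
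\newcommand{\Shltr}{\mathbf{Shv}^{\ltr}_{\dNis}}
\newcommand{\logCI}{\mathbf{logCI}^{\ltr}}
\newcommand{\logDM}{\mathbf{log}\mathcal{DM}^{\mathrm{eff}}}
\newcommand{\Lau}{\mathbf{Lau}}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Laurent expansions and logarithmic motives]{Laurent expansions and the heart of the homotopy t-structure on logarithmic motives}
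\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Nisnevich sheaves with transfers come from log motives. Over any field, restriction to trivial log structures identifies the strictly $\bcube$-invariant sheaves with log transfers with the sheaves with transfers whose sections over $X\times(\A^1-\{0\})$ have a unique Laurent expansion with a logarithmic term. The same functor identifies effective log motives with the complexes whose cohomology sheaves have this property.
\end{abstract}

\maketitle

\section{Introduction}

Over a perfect field, Voevodsky's effective motives are the complexes of Nisnevich sheaves with transfers whose cohomology sheaves satisfy $F(X)=F(X\times\A^1)$ \cite[Lectures 13 and 14]{MVW}. This condition involves only sections, and the invariance of cohomology is a theorem. We give a description of the same kind for the category $\logDM(k)$ of effective log motives of \cite{BPO}.

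Let $k$ be a field and $\bcube=(\P^1,\infty)$. Let $\logCI(k)$ be the category of dividing Nisnevich sheaves with log transfers $G$ such that $H^q_{\dNis}(X,G)\cong H^q_{\dNis}(X\times\bcube,G)$ for all $q$ and all log smooth $X$. Write $\omega_\sharp$ for the restriction to schemes with trivial log structure. For $k$ perfect, $\logCI(k)$ is the heart of the homotopy $t$-structure of Binda and Merici \cite[Theorem 5.7]{BM}, and Merici \cite[Theorem 4.4]{Mer} proved that
\[
\omega_\sharp\colon\logCI(k)\to\Shtr(k)
\]
is fully faithful. It remains to find its image.

Put $\A_+=\P^1-\{\infty\}$, $\A_-=\P^1-\{0\}$ and $T=\A_+\cap\A_-$. For a presheaf $F$ on $\Sm(k)$, let
\begin{align*}
N_+F(X)&=\{a\in F(X\times\A_+): a(0)=0\},\\
N_-F(X)&=\{a\in F(X\times\A_-): a(\infty)=0\},\\
\lambda F(X)&=\{a\in F(X\times T): a(st)=a(s)+a(t)\text{ in }F(X\times T^2)\}.
\end{align*}
We call $F\in\Shtr(k)$ a \emph{Laurent sheaf} if for every $X\in\Sm(k)$ the map
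\begin{equation}\label{eq:L}\tag{$\star$}
F(X)\oplus N_+F(X)\oplus N_-F(X)\oplus\lambda F(X)\longrightarrow F(X\times T)
\end{equation}
is bijective. For $F=\cO$ this is the decomposition of a Laurent polynomial into its constant, positive and negative parts. For $F=\Omega^1$ the last summand consists of the forms $f\,dt/t$ with $f\in\cO(X)$. Let $\Lau(k)\subseteq\Shtr(k)$ be the full subcategory of Laurent sheaves. Our first result is the following (see Theorem \ref{thm:heart}).

\begin{thm}\label{thm:intro-heart}
For every field $k$, the functor $\omega_\sharp$ induces an equivalence
\[
\logCI(k)\xrightarrow{\ \sim\ }\Lau(k).
\]
Moreover, a dividing Nisnevich sheaf with log transfers $G$ lies in $\logCI(k)$ as soon as $H^0_{\dNis}(-,G)$ and $H^1_{\dNis}(-,G)$ are $\bcube$-invariant.
\end{thm}

The invariance of $H^0$ alone is not enough (Remark \ref{rmk:sharp}). The equivalence extends to unbounded complexes (see Theorem \ref{thm:derived}).

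\begin{thm}\label{thm:intro-derived}
For every field $k$, the functor $\omega_\sharp\colon\logDM(k)\to\cD(\Shtr(k))$ is fully faithful. Its essential image consists of the complexes whose cohomology sheaves are Laurent sheaves.
\end{thm}

In particular, $\omega_\sharp$ preserves all $\Ext$ groups between objects of $\logCI(k)$. The proof also gives the homotopy $t$-structure over imperfect fields.

Full faithfulness on the hearts, with and without transfers, was conjectured in \cite[Conjecture 0.2]{BMerr}. After \cite{Mer}, Chen \cite[Theorem 3.1]{Chen} proved both cases over perfect fields. Chen also proved that restriction is fully faithful on effective log spectra, without transfers, over any qcqs base. The image is described there by the logarithmicity condition of Park \cite{ParkI}, which involves the cohomology, in all degrees, of an infinite system of toric modifications of the schemes $X\times(\P^1)^n$. Park \cite{ParkMS} has since shown that this condition is automatic for the motivic spectra of Annala--Hoyois--Iwasa. In the heart, Saito \cite{SaitoLog}, building on \cite{SaitoPur}, proved that reciprocity sheaves lie in the image; they do not exhaust it (Remark \ref{rmk:examples}). What we add is a necessary and sufficient condition that involves no cohomology, the derived statement with transfers, and the case of imperfect fields. The proofs use the foundations of \cite{BPO}, but none of the other results just mentioned.

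The main input is a vanishing theorem for the Nisnevich cohomology of Laurent sheaves (Theorem \ref{thm:acyclic}). It lets us compute the cohomology of the sheaf $F^{\log}$ of sections with logarithmic poles, and $F\mapsto F^{\log}$ is the inverse of $\omega_\sharp$. For complexes, we filter $F^{\log}$ by the number of poles and contract the graded pieces of positive weight by an explicit homotopy.

Several ideas come from elsewhere. Condition \eqref{eq:L} is modelled on the contracted functors of Bass \cite[XII, \S7]{Bass}, and a parallel splitting of $T$ is known in motivic spectra (see \cite[(6.2)]{ParkMS}). The induction in Theorem \ref{thm:acyclic} follows the pattern of Voevodsky's theorem on strict homotopy invariance, which Druzhinin \cite{Dru} extended to imperfect fields. The sheaf $F^{\log}$ and its residue sequence are modelled on \cite{SaitoLog} and \cite{BRS}. Construction \ref{constr:cyl} is a variant with transfers of the singular construction of \cite{ParkI}, which is also the tool used in \cite{Chen}.

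\subsection*{Notation}
Sheaves take values in abelian groups and complexes are graded cohomologically. For $V\in\Sm(k)$ we put $F^V=F(-\times V)$. If $a\in F(Y\times V)$, $U$ is a $Y$-scheme and $f\colon U\to V$ is a morphism, then $a(f)\in F(U)$ denotes the pullback of $a$.

An \emph{essentially smooth} scheme is a noetherian cofiltered limit of smooth $k$-schemes with affine \'etale transition maps. Presheaves are extended to such schemes, and to their log analogues, by colimits. A \emph{henselian scheme} is an essentially smooth henselian local scheme. If $S$ is henselian, $S\{t_1,\dots,t_n\}$ is the henselization of $\A^n_S$ at the origin of the closed fibre, and $S\{t\}^*=S\{t\}-V(t)$.

\section{Recollections on log motives and on transfers}

An object $X$ of $\SmlSm(k)$ is a smooth scheme $\ul X$ with a strict normal crossing divisor $\partial X$. Its interior is $X^\circ=\ul X-\partial X$. Besides $\bcube$ we use $\AN=(\A^1,0)$ and $\Gml=(\P^1,0+\infty)$. The strata of $\partial X$ are smooth over $k$. Hence, by Hensel's lemma, the henselization of $X$ at any point has the form
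\begin{equation}\label{eq:local}
\bigl(S\{t_1,\dots,t_n\},\ V(t_1\cdots t_n)\bigr).
\end{equation}

The group $\lCor(X,Y)$ is free on the integral closed subschemes of $\ul X\times\ul Y$ that are finite and surjective over a component of $\ul X$, and whose normalization, with the log structure pulled back from $X$, maps to $Y$. Restriction to the interiors embeds $\lCor(X,Y)$ in $\Cor(X^\circ,Y^\circ)$, compatibly with composition \cite[\S\S2.1--2.3]{BPO}.

By a \emph{modification} of $X$ we mean a finite composite of blow-ups whose centres are locally intersections of boundary components, the new boundary being the preimage of the old one. Modifications are dividing covers. We regard $\logDM(k)$ as the full subcategory of $\cD(\Shltr(k))$ of \emph{$\bcube$-local} complexes, those whose hypercohomology is $\bcube$-invariant, and we write $L$ for the localization. We need the following facts from \cite{BPO}.

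\begin{thm}\label{thm:BPO}
\begin{enumerate}
\item \textup{(\cite[\S4.5, Propositions 4.3.2 and 4.7.5]{BPO})} The presheaf $\lCor(-,X)$ is a strict Nisnevich sheaf. The sheafification $a_{\dNis}$ preserves log transfers. With $\Z_{\ltr}(X)=a_{\dNis}\lCor(-,X)$, one has $\Ext^q(\Z_{\ltr}(X),G)=H^q_{\dNis}(X,G)$ for $G\in\Shltr(k)$.
\item \textup{(\cite[\S4.4 and Theorem 5.1.8]{BPO})} The modifications $Y\to X$ form a cofiltered system. For a strict Nisnevich sheaf $G$ one has $H^q_{\dNis}(X,a_{\dNis}G)=\colim_YH^q_{\sNis}(Y,G)$.
\item \textup{(\cite[Theorem 7.2.10]{BPO})} The hypercohomology of a $\bcube$-local complex is invariant under blowing up a smooth centre that lies in the boundary and has strict normal crossings with it.
\end{enumerate}
\end{thm}

By (2), $X$ has cohomological dimension at most $\dim X$. So $R\Gamma(X,-)$ commutes with sums, Postnikov towers converge in $\cD(\Shltr(k))$, and $\bcube$-local complexes are closed under limits and colimits. If $Y\to X$ is a modification, then $\Z_{\ltr}(Y)=\Z_{\ltr}(X)$ by (1). Hence (2) with $q=0$ gives:
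\begin{equation}\label{eq:lift}
\text{each $\alpha\in\lCor(X',X)$ lies in $\lCor(Y',Y)$ for some modification $Y'\to X'$.}
\end{equation}

The exact functor $\omega_\sharp\colon\Shltr(k)\to\Shtr(k)$ has the right adjoint $\omega^*F(X)=F(X^\circ)$. Since $\lCor(X,Y)=\Cor(\ul X,Y)$ when $\partial Y=\emptyset$, its left adjoint $\omega^\sharp$ sends $F$ to the sheafification of $X\mapsto F(\ul X)$. In particular $\omega^\sharp$ is exact, and $\omega_\sharp\omega^\sharp=\mathrm{id}$.

We shall take traces from schemes that need not be smooth. Let $G$ be a presheaf with transfers. For any $k$-scheme $\Sigma$ put $G(\Sigma)=\colim G(M)$, where the colimit is over the maps $\psi\colon\Sigma\to M$ with $M$ smooth. For essentially smooth $\Sigma$ this is the group already defined. Let $S$ be essentially smooth, and let $q\colon\Sigma\to S$ be finite, with every irreducible component of $\Sigma$ dominating a component of $S$. The cycles $(q,\psi)_*[\Sigma]$ are finite correspondences from $S$ to $M$, and they define
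\[
q_*\colon G(\Sigma)\to G(S).
\]
This map is the sum of the traces from the connected components of $\Sigma$, and it is inverse to $q^*$ if $q$ is an isomorphism. It commutes with base change along a map $S'\to S$ of essentially smooth schemes if either $q$ or $S'\to S$ is flat (see \cite[Appendix 1A]{MVW}).

Finally, we recall the part of the Bloch--Ogus--Gabber argument \cite{CTHK} that we need.

\begin{lemma}\label{lem:efface}
Let $K$ be a complex of Nisnevich sheaves on $\Sm(k)$, let $n\in\Z$, and let $S$ be henselian with generic point $\eta$. Below, $Y$ runs over the smooth affine schemes, $Z\subseteq\A^1_Y$ runs over the closed subsets finite over $Y$, and $Z_0$ is the image of $Z$ in $Y$.
\begin{enumerate}
\item If all the maps $H^n_Z(\A^1_Y,K)\to H^n(\A^1_Y,K)$ vanish, then $H^n(S,K)\to H^n(\eta,K)$ is injective.
\item Suppose that all the maps $H^{n+1}_Z(\A^1_Y,K)\to H^{n+1}_{Z_0\times\A^1}(\A^1_Y,K)$ vanish. Then a class in $H^n(\eta,K)$ extends to $S$ if its boundary in $H^{n+1}_x(\Spec\cO_{S,x},K)$ is zero for every point $x$ of codimension one.
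\end{enumerate}
\end{lemma}

\begin{proof}
Write $H_{(p)}$ for the cohomology of $S$ with supports in codimension at least $p$. For $p\geq1$, a class in $H_{(p)}$ comes from $H_Z(X,K)$, where $X$ is a smooth model of $S$ and $Z\subseteq X$ has codimension at least $p$. Apply Gabber's presentation lemma (\cite[Theorem 3.1.1]{CTHK}, and \cite{HK} for finite fields). After shrinking $X$ around the image of the closed point of $S$, there is an \'etale map $\varphi\colon X\to\A^1_Y$ that embeds $Z$ as a closed subscheme finite over $Y$, with $\varphi^{-1}\varphi(Z)=Z$. Then $H_Z(X,K)=H_Z(\A^1_Y,K)$, and $\varphi^{-1}(Z_0\times\A^1)$ has codimension at least $p-1$.

In case (1) it follows that $H^n_{(1)}\to H^n(S,K)$ is zero. In case (2) it follows that $H^{n+1}_{(2)}\to H^{n+1}_{(1)}$ is zero, so $H^{n+1}_{(1)}$ injects into $\bigoplus_xH^{n+1}_x$. In both cases the localization sequence concludes the proof.
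\end{proof}

\section{A computation of Nisnevich cohomology}

There is no log geometry in this section. We begin by separating the uniqueness and the existence in \eqref{eq:L}.

\begin{lemma}\label{lem:criterion}
A sheaf $F\in\Shtr(k)$ is Laurent if and only if
\begin{enumerate}
\item[(a)] $F(X)=F(X\times\P^1)$ for all $X\in\Sm(k)$, and
\item[(b)] for every henselian $S$, the group $F(S\times T)$ is generated by the images of $F(S\times\A_+)$, $F(S\times\A_-)$ and $\lambda F(S)$.
\end{enumerate}
If $F$ is Laurent, so are $F^V$, $N_\pm F$ and $\lambda F$.
\end{lemma}

\begin{proof}
By gluing on $\P^1=\A_+\cup\A_-$, condition (a) says that $F\oplus N_+F\oplus N_-F\to F^T$ is injective. So (a) and (b) are necessary. Assume (a), and suppose that $\ell\in\lambda F(X)$ equals $a_0+a_++a_-$, with $a_0\in F(X)$ and $a_\pm\in N_\pm F(X)$. Then
\[
\ell(u)=\ell(ut)-\ell(t)=\bigl(a_+(ut)-a_+(t)\bigr)+\bigl(a_-(ut)-a_-(t)\bigr).
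\]
Read this as an identity in the variable $t$ over the base $X\times T$. The left side is constant and the right side lies in $N_+F\oplus N_-F$, so $\ell=0$. Thus \eqref{eq:L} is an injective map of Nisnevich sheaves, and (b) says that it is surjective on stalks.

The condition for $F^V$ at $X$ is the condition for $F$ at $X\times V$. The condition also passes to direct summands, and $N_\pm F$ and $\lambda F$ are summands of $F^T$ as sheaves with transfers.
\end{proof}

The next lemma compares two monic polynomials of consecutive degrees. This device is familiar from the $\A^1$-invariant theory (see e.g.\ \cite{GP}).

\begin{lemma}\label{lem:cauchy}
Let $G$ be a presheaf with transfers such that $G(Y\times\A^1)\to G(Y\times T)$ is injective for all $Y\in\Sm(k)$. Let $Y$ be affine and essentially smooth, and let $Z\subseteq\A^1_Y$ be closed and finite over $Y$. Then $G(\A^1_Y)\to G(\A^1_Y-Z)$ is injective.
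\end{lemma}

\begin{proof}
Choose a monic $p\in\cO(Y)[y]$ of positive degree vanishing on $Z$, and let $b\in G(\A^1_Y)$ vanish outside $Z$. Put $Y'=\A^1_Y$, with coordinate $x$. Let $q$ be one of the polynomials $p(y)$ and $(y-x)p(y)$, seen as a finite flat endomorphism of $\A^1_{Y'}$. As $p$ is invertible on $q^{-1}(Y'\times T)$, the section $q_*(b(y))$ vanishes on $Y'\times T$. Hence it is zero. Restricting it to the zero section shows that the correspondence $[V(q)]$ from $Y'$ to $\A^1_Y$ kills $b$. The difference of the two cycles $[V(q)]$ is the graph of the identity, so $b=0$.
\end{proof}

We now study sections on a punctured henselian disc. The stabilization argument in the following proof is the one used for the Zariski--Fujita theorem \cite{Fuj}.

\begin{lemma}\label{lem:geom}
Let $S$ be henselian. Let $t\colon W\to\A^1_S$ be \'etale, with $W$ affine and connected, and assume that $Z=t^{-1}(0)$ maps isomorphically to $S$. Let $t\colon C\to\P^1_S$ be the normalization of $\P^1_S$ in $W$. Then there is an $S$-morphism $g\colon C\to\P^1_S$ such that $g(C-W)\subseteq\infty$, the function $g/t$ is a unit along $Z$, and $g$ is finite over $\A^1_S$.
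\end{lemma}

\begin{proof}
The scheme $C$ is finite over $\P^1_S$ and contains $W$ as an open subscheme, and $Z$ is a Cartier divisor on $C$. Let $B\subseteq C$ be closed and disjoint from $Z$, with ideal $I$. Since $Z$ is affine, we have exact sequences
\[
H^0(C,I(nZ))\to\cO(Z)\,t^{-n}\to H^1(C,I((n-1)Z))\to H^1(C,I(nZ))\to0.
\]
The groups $H^1$ are noetherian $\cO(S)$-modules, so the surjections between them are bijective for $n\gg0$. Thus for all $n\gg0$ there is $h\in\cO(C-Z)$ that vanishes on $B$ and such that $t^nh$ is a unit along $Z$. Call $n$ the order of $h$.

Choose such a function $h_1$, of order $n>0$, for $B=C-W$. Its zero locus $B_1$ is closed in $C$ and disjoint from $Z$. Choose such a function $h_2$ for $B_1$, of order $mn-1>0$ for some $m$. Put $g=(1+h_2)/h_1^m$. The numerator and the denominator have no common zero on $C-Z$, and $g/t$ is a unit along $Z$. So $g$ is a morphism to $\P^1_S$, and $g^{-1}(\infty)=B_1$. Finally, $g^{-1}(\A^1_S)$ is open in the affine scheme $W$ and proper over $\A^1_S$, hence finite over $\A^1_S$.
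\end{proof}

\begin{prop}\label{prop:excision}
Let $S$ be henselian and let $G$ be a presheaf with transfers. Assume that $G(S\times T)$ is generated by the images of $G(S\times\A_\pm)$ and $\lambda G(S)$. Then $G(S\{t\}^*)$ is generated by the images of $G(S\{t\})$ and $G(S\times T)$.
\end{prop}

\begin{proof}
We write $a\equiv a'$ if the images of $a$ and $a'$ in $G(S\{t\}^*)$ agree modulo the image of $G(S\{t\})$.

\emph{Step 1.} Let $U$ be an integral $S$-scheme with a closed section $Z$, whose henselization at the closed point of $Z$ is identified with $S\{t\}$, so that $Z=V(t)$. Let $g\colon U\to\A^1_S$ be finite, with $g/t$ a unit along $Z$. We claim that for every $a\in G(U-Z)$ there are $b_-\in G(S\times\A_-)$ and $\ell\in\lambda G(S)$ such that
\[
a\equiv b_-(g)+\ell(t).
\]
Put $b=g_*a\in G(S\times T)$. The base change of $g$ to the henselization of $\A^1_S$ at the origin is a disjoint union of local schemes. One of them is $S\{t\}$, and it maps isomorphically. The others do not meet $Z$, since their closed points are not in $Z$. Their contributions to $b$ therefore extend across the origin, so $a\equiv b(g)$. Write $b=b_++b_-+\ell$ as in the hypothesis. Then $b_+(g)\equiv0$ and $\ell(g)=\ell(t)+\ell(g/t)\equiv\ell(t)$. This proves the claim.

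\emph{Step 2.} An element of $G(S\{t\}^*)$ comes from some $a\in G(W-Z)$, with $W$ as in Lemma \ref{lem:geom}. Take $C$ and $g$ as in that lemma. By Step 1 for $U=g^{-1}(\A^1_S)$, it is enough to treat the section $b_-(g)\in G(C-g^{-1}(0))$.

We have $g^{-1}(0)=Z\sqcup E$, where $E\subseteq W-Z$ is finite over $S$. The function $t$ is a unit on $E$, so both $t$ and $t^{-1}$ are integral over $\cO(S)$ there. Hence there is a monic $p\in\cO(S)[t]$ of positive degree that vanishes on $E$ and has $p(0)$ invertible. Put $U'=\P^1_S-V(p)$ and
\[
a'=t_*\bigl(b_-(g)\bigr)\in G(U'-0).
\]
The base change of $t\colon C\to\P^1_S$ to $S\{t\}$ is the disjoint union of $S\{t\}$ and of local schemes whose closed points lie in $C-W\subseteq g^{-1}(\infty)$. The latter do not meet $g^{-1}(0)$. Hence $a'\equiv b_-(g)$.

\emph{Step 3.} Apply Step 1 to $a'$ and the finite map $g'=t/p(t)\colon U'\to\A^1_S$. We get $a'\equiv b'_-(g')+\ell'(t)$. The function $g'$ has no zero on $S\times T$, so both terms come from $G(S\times T)$.
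\end{proof}

By a \emph{neighbourhood} of $Y\times0$ we mean an essentially smooth scheme $W$ with a pro-\'etale map to $Y\times\A^1$ that is an isomorphism over $Y\times0$. We put $W^*=W-V(t)$.

\begin{cor}\label{cor:principal}
Let $F$ be a Laurent sheaf, $Y$ an essentially smooth scheme and $W$ a neighbourhood of $Y\times0$. Then pullback gives an isomorphism
\[
F(W)\oplus N_-F(Y)\oplus\lambda F(Y)\xrightarrow{\ \sim\ }F(W^*).
\]
\end{cor}

\begin{proof}
By Nisnevich descent, $F(Y\times\A^1)$ is the fibre product of $F(W)$ and $F(Y\times T)$ over $F(W^*)$. Together with \eqref{eq:L}, this gives injectivity. If $Y=S$ is henselian and $W=S\{t\}$, surjectivity is Proposition \ref{prop:excision}. Let $i$ and $j$ be the inclusions of $Y\times0$ and $Y\times T$ in $Y\times\A^1$. We have just seen that the map $N_-F\oplus\lambda F\to i^*(j_*F/F)$ of sheaves on $Y_{\Nis}$ is bijective on stalks. Since $F(W^*)/F(W)$ injects into the sections of $i^*(j_*F/F)$ over $Y$, surjectivity follows in general.
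\end{proof}

We write $\pol(a)\in N_-F(Y)$ and $\res(a)\in\lambda F(Y)$ for the last two components of $a\in F(W^*)$. They commute with pullback along a map $Y'\to Y$ and a compatible map of neighbourhoods.

\begin{thm}\label{thm:acyclic}
Let $F$ be a Laurent sheaf.
\begin{enumerate}
\item If $X$ is essentially smooth and connected, with generic point $\eta$, then $F(X)\to F(\eta)$ is injective.
\item If $S$ is henselian and $V$ is a product of copies of $\A^1$ and $T$, then $H^n(S\times V,F)=0$ and $H^n(S\{t\}^*,F)=0$ for $n>0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:L}, Lemma \ref{lem:cauchy} applies to $F$. So Lemma \ref{lem:efface}(1) with $n=0$ gives (1) for henselian schemes, and the general case follows because $F$ is a sheaf.

For (2) it is enough to treat $V=\A^1$ and $V=T$, by the Leray spectral sequence and because $F^V$ is Laurent. We argue by induction on $n\geq1$, for all $S$ at once. The presheaf $G=H^n(-,F)$ has transfers \cite[Lemma 13.4]{MVW}.

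We first show that $G(Y\times\A^1)\to G(Y\times T)$ is injective for every smooth $Y$. Let $i\colon Y\to Y\times\A^1$ be the zero section and $p\colon Y\times T\to Y$ the projection. On $Y_{\Nis}$ consider
\[
N_-F\oplus\lambda F\to Rp_*F\to Ri^!F[1].
\]
The stalk of $Ri^!F[1]$ at $S$ is the cone of $F(S\{t\})\to R\Gamma(S\{t\}^*,F)$. By Corollary \ref{cor:principal} and the induction hypothesis, the cone of the composite above is concentrated in degrees $\geq n$. So the composite is surjective on $H^{n-1}(Y,-)$. Hence the boundary $H^{n-1}(Y\times T,F)\to H^n_{Y\times0}(Y\times\A^1,F)$ is surjective, which gives the injectivity.

Lemma \ref{lem:cauchy} now applies to $G$. Using it over the bases $Y\times V$, we see that the complex $R\Gamma(-\times V,F)$ satisfies the hypothesis of Lemma \ref{lem:efface}(1). Thus $G(S\times V)$ injects into $G(\eta\times V)$, where $\eta$ is the generic point of $S$. A class in $G(\eta\times\A^1)$ vanishes on a dense open subset, so it is zero by Lemma \ref{lem:cauchy}. Then $G(\eta\times T)$ injects into $H^{n+1}_0(\eta\times\A^1,F)=H^n(\eta\{t\}^*,F)$, which is zero because $\eta\{t\}^*$ is the spectrum of a field. So $G(S\times V)=0$. As also $G(S\{t\})=0$, Proposition \ref{prop:excision} gives $G(S\{t\}^*)=0$.
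\end{proof}

\section{Sections with logarithmic poles}

In this section $F$ is a Laurent sheaf. The Laurent sheaf $\lambda^rF\subseteq F^{T^r}$ consists of the sections that are additive in each of the $r$ variables.

\begin{lemma}\label{lem:symbols}
\begin{enumerate}
\item If $b\in\lambda^2F(Y)$, then $b(t,t)\in F(Y\times T)$ lies in $\lambda F(Y)$.
\item If $W$ is a neighbourhood of $Y\times0$ and $b\in\lambda F(W)$, then $\pol(b(t))=0$ and $\res(b(t))=b|_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $c(t)=b(t,t)$ and expand it as $c_0+c_++c_-+\ell$. We have
\[
c(ut)=c(u)+c(t)+b(u,t)+b(t,u).
\]
Comparing the expansions in $t$ gives $c_\pm(ut)=c_\pm(t)$. Setting $t=1$ shows that $c_\pm$ is constant, hence zero. Finally $c_0=c(1)=0$.

(2) We may assume that $Y=S$ is henselian and $W=S\{t\}$. Subtracting the pullback of $b|_S$, we may also assume that $b|_S=0$. Let $c_-=\pol(b(t))$ and $\ell=\res(b(t))$. Put $S'=S\{u\}$, and let $b'$ be the pullback of $b$ along the map $S'\{s\}\to S\{t\}$ given by $t=us$. Let $e_-\in N_-F(S')$ and $e\in\lambda F(S')$ be the polar part and the residue of $b'(s)$ along $s=0$. Since $b'$ vanishes on $u=0$, so does $e$.

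Now invert $u$. The pullback of $b(t)$ is $b'(u)+b'(s)$, and $b'(u)$ extends across $s=0$. Therefore, over $S\{u\}^*$,
\[
e_-=c_-(us)\qquad\text{and}\qquad e=\ell.
\]
By Theorem \ref{thm:acyclic}(1) the second equality holds over $S'$, and setting $u=0$ gives $\ell=0$. Multiplication extends to $\A_-\times\A_-\to\A_-$, so $c_-(us)$ is an element of $N_-(N_-F)(S)$. The first equality says that it extends to $S\{u\}$. By Corollary \ref{cor:principal} for the sheaf $N_-F$, it is zero. Setting $u=1$ gives $c_-=0$.
\end{proof}

Let $\Sigma$ be a $k$-scheme and $\Sigma^\circ$ an open subscheme. A \emph{symbol of length $r$} is a section $b(f_1,\dots,f_r)\in F(\Sigma^\circ)$ with $b\in\lambda^rF(\Sigma)$ and $f_i\in\cO(\Sigma^\circ)^\times$. Symbols are additive in each entry. A symbol equals one of length $r-1$ in two cases: if an entry is a unit on $\Sigma$, since it can be absorbed into $b$, and if two entries are equal, by Lemma \ref{lem:symbols}(1). In particular, over a discrete valuation ring $R$ with uniformizer $\pi$, every symbol has the form
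\begin{equation}\label{eq:dvr}
b_0+b_1(\pi),\qquad b_0\in F(R),\quad b_1\in\lambda F(R).
\end{equation}

\begin{constr}\label{constr:log}
Let $X\in\SmlSm(k)$. A \emph{trait} of $X$ is a $k$-morphism $\rho\colon\eta\{t\}\to\ul X$ that sends $\eta\{t\}^*$ to $X^\circ$, where $\eta$ is the spectrum of an essentially smooth field. We put
\[
F^{\log}(X)=\{a\in F(X^\circ):\ \pol(\rho^*a)=0\text{ for every trait $\rho$ of }X\}.
\]
This is a subpresheaf of $\omega^*F$ on $\SmlSm(k)$. It is functorial in $F$, and it agrees with $F$ on $\Sm(k)$. Traits lift along strict Nisnevich covers and along modifications. Hence $F^{\log}$ is a strict Nisnevich sheaf that inverts modifications, so it is a dividing Nisnevich sheaf by Theorem \ref{thm:BPO}(2).

By \eqref{eq:dvr} and Lemma \ref{lem:symbols}(2), the symbols for the pair $X^\circ\subseteq\ul X$ lie in $F^{\log}(X)$. Let $\Fil_r\subseteq F^{\log}$ be the strict Nisnevich subsheaf on $\SmlSm(k)$ generated by the symbols of length at most $r$, and let $\gr_r=\Fil_r/\Fil_{r-1}$. By Theorem \ref{thm:acyclic}(1) we have $\Fil_0(X)=F(\ul X)$.
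\end{constr}

A subscript $X$ will denote the restriction of a sheaf to the small strict Nisnevich site of $X$. We number the components $D_j$ of $\partial X$, and write $t_j$ for a local equation of $D_j$. For a set $J$ of indices we put $D_J=\bigcap_{j\in J}D_j$ and $t_J=(t_j)_{j\in J}$.

\begin{prop}\label{prop:structure}
Let $X\in\SmlSm(k)$.
\begin{enumerate}
\item The sheaf $F^{\log}_X$ is generated by the symbols $b(t_J)$. Sending $b(t_J)$ to $b|_{D_J}$ defines an isomorphism $(\gr_r)_X\cong\bigoplus_{|J|=r}(\lambda^rF)_{D_J}$.
\item Let $E$ be a component of $\partial X$ with local equation $t$, and let $X'=(\ul X,\partial X-E)$. Give $E$ the boundary induced from $X'$. Then there is an exact sequence
\[
0\to F^{\log}_{X'}\to F^{\log}_X\to(\lambda F)^{\log}_E\to0,
\]
in which $b(t)$ maps to $b|_E$ for every local section $b$ of $(\lambda F)^{\log}_{X'}$.
\end{enumerate}
\end{prop}

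\begin{proof}
We compute the stalks, so let $X$ be of the form \eqref{eq:local}. The coordinates give retractions $\ul X\to D_J$. The scheme $W=\ul X-V(t_1\cdots t_{n-1})$ is a neighbourhood of $Y\times0$, where $Y=W\cap D_n$, and $W^*=X^\circ$. Corollary \ref{cor:principal} and induction on $n$ give
\[
F(X^\circ)=\bigoplus_{I\cap J=\emptyset}\bigl(N_-^{|I|}\lambda^{|J|}F\bigr)(D_{I\cup J}),
\]
where a section $b$ in the summand $(I,J)$ is embedded as $b(t_I,t_J)$. The sum of the terms with $n\in I$ is $N_-F(Y)$, and the projection to it is the polar part along $D_n$.

Let $M_r$ be the sum of the terms with $I=\emptyset$ and $|J|\leq r$, so that $M_r\subseteq\Fil_r(X)$. Let $a\in F^{\log}(X)$. The henselization at the generic point of $D_n$ is a trait, so the polar part of $a$ along $D_n$ vanishes at the generic point of $Y$. By Theorem \ref{thm:acyclic}(1) it is zero. The same holds for every $D_i$, so $F^{\log}(X)=M_n$.

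Every unit on $X^\circ$ is a unit on $\ul X$ times a Laurent monomial in the $t_j$. So $\Fil_r(X)$ is generated modulo $\Fil_{r-1}(X)$ by the symbols $b(t_J)$ with $|J|=r$ and $b\in\lambda^rF(\ul X)$. Let $j\in J$, and replace $b$ by the pullback of $b|_{D_j}$. By Lemma \ref{lem:symbols}(2) for the sheaf $\lambda^{r-1}F$, this changes $b(t_J)$ by a symbol of length $r-1$. Doing this for each $j\in J$, we find that $b(t_J)$ and $(b|_{D_J})(t_J)$ agree modulo $\Fil_{r-1}(X)$. Hence $\Fil_r(X)=M_r$. The class of $b(t_J)$ in $\gr_r$ does not depend on the equations $t_j$, so (1) follows.

For (2), let $E=D_n$. The description of $M_n$ shows that $\res\colon F^{\log}(X)\to\lambda F(Y)$ has kernel $F^{\log}(X')$ and image $(\lambda F)^{\log}(E)$. It also shows that every section has the form $a'+b(t)$, with $a'\in F^{\log}(X')$ and $b\in(\lambda F)^{\log}(X')$. By Lemma \ref{lem:symbols}(2) the residue of this section is $b|_E$. Changing $t$ by a unit only changes $a'$. So the map is independent of the coordinates, and it globalizes.
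\end{proof}

\begin{prop}\label{prop:transfers}
The subsheaf $F^{\log}\subseteq\omega^*F$ is stable under log transfers.
\end{prop}

\begin{proof}
Let $\alpha\in\lCor(X',X)$ and $a\in F^{\log}(X)$, and let $\rho\colon\eta\{t\}\to\ul X'$ be a trait. The pullback of $\alpha$ to $\eta\{t\}^*$ is a zero-cycle. Let $R$ be the integral closure of $\cO(\eta\{t\})$ in the residue field of one of its points. It is the henselization of a regular curve over $\eta$ at a closed point, and $q_0\colon\Spec R\to\eta\{t\}$ is finite. Since the support of $\alpha$ is finite over $\ul X'$, the point extends to a map $\Spec R\to\ul X$. This map factors through a henselization of $\ul X$. By Proposition \ref{prop:structure}(1), the pullback of $a$ is then of the form \eqref{eq:dvr}. The section $q_{0*}b_0$ extends to $\eta\{t\}$. So it is enough to show that
\[
\pol\bigl(q_{0*}(b(\pi))\bigr)=0\qquad\text{for }b\in\lambda F(R).
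\]

We deform $q_0$. Let $f\in\pi R$ be the image of $t$. Put $S=\eta\{z\}$, and let $\Sigma$ be the henselization of $\Spec R[z]$ at $(\pi,z)$. The formula $t\mapsto f+z\pi$ defines an $S$-morphism $q\colon\Sigma\to S\{t\}$. It is the henselization of a quasi-finite morphism of regular surfaces over $\eta$, so it is finite and flat. The function $\pi$ is invertible over $S\{t\}^*$, so we can form
\[
c=\pol\bigl(q_*(b(\pi))\bigr)\in N_-F(S).
\]
Its restriction to $z=0$ is the element we want to kill. By Theorem \ref{thm:acyclic}(1) it is enough to show that $c$ vanishes at the generic point $\xi$ of $S$.

The base change of $\Sigma$ to $\xi\{t\}$ is the disjoint union of the henselizations of $\Sigma$ at the generic points of $V(f+z\pi)$. At the points other than $(\pi)$, the function $\pi$ is a unit, so their contributions extend to $\xi\{t\}$. Let $q_1$ be the component at $(\pi)$. There $q_1^*t/\pi=f/\pi+z$ is a unit. So, up to a section over $\xi\{t\}$, its contribution is $q_{1*}(b(q_1^*t))=(q_{1*}b)(t)$. This has no polar part by Lemma \ref{lem:symbols}(2).
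\end{proof}

\begin{prop}\label{prop:invariant}
The sheaf $F^{\log}$ lies in $\logCI(k)$, and $H^q_{\dNis}(X,F^{\log})=H^q_{\sNis}(X,F^{\log})$ for all $X$ and $q$.
\end{prop}

\begin{proof}
In this proof, cohomology is strict Nisnevich cohomology with coefficients in $F^{\log}$. By Proposition \ref{prop:transfers} and Theorem \ref{thm:BPO}(2), it is enough to show that it is invariant under product with $\bcube$ and under modifications.

Proposition \ref{prop:structure}(2) has three consequences.
\begin{enumerate}
\item[(i)] For $Y\in\Sm(k)$ we have $F^{\log}(Y\times\AN)=F'(Y)$, where $F'=F^{\A^1}\oplus\lambda F$.
\item[(ii)] If $S$ is henselian and $P$ is a product of copies of $\A^1$, $T$ and $\AN$, then $S\times P$ has no higher cohomology. This follows from Theorem \ref{thm:acyclic}(2), by induction on the number of factors $\AN$.
\item[(iii)] Let $P'\to P$ be a map in $\SmlSm(k)$. Suppose that $R\Gamma(S\times P)\simeq R\Gamma(S\times P')$ for all henselian $S$ with trivial log structure and all Laurent sheaves. Then $R\Gamma(Y\times P)\simeq R\Gamma(Y\times P')$ for all $Y\in\SmlSm(k)$. Indeed, this holds by descent if $\partial Y=\emptyset$. In general, use induction on $\dim Y$ and on the number of components of $\partial Y$.
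\end{enumerate}

\emph{Product with $\bcube$.} By (i) and (ii), $R\Gamma(S\times\bcube)$ is computed by the \v Cech complex
\[
F(S\times\A_+)\oplus\bigl(F(S\times\A_-)\oplus\lambda F(S)\bigr)\to F(S\times T).
\]
By \eqref{eq:L} this map is surjective with kernel $F(S)$. We conclude by (iii).

\emph{Centres of codimension two.} Let $\pi\colon\widetilde X\to X$ be the blow-up. The cone of $F^{\log}_X\to R\pi_*F^{\log}_{\widetilde X}$ is supported on the centre, and its stalks depend only on the henselizations of $X$. By \eqref{eq:local} we may assume that $X=Y\times P$ and $\widetilde X=Y\times P'$, where $P'$ is the blow-up of $P=\AN^2$ at the origin. As the cone is supported on $Y\times0$, by (iii) it is enough to compare $R\Gamma(S\times P)$ and $R\Gamma(S\times P')$. The groups $H^0$ agree by Construction \ref{constr:log}.

Let $x,y$ be the coordinates of $P$. Then $P'$ is covered by two copies $U_1$ and $U_2$ of $\AN^2$, with coordinates $(x,u)$ and $(y,v)$, where $u=y/x$ and $v=1/u$. Their intersection is $\AN\times T$, with coordinates $(x,u)$. By (ii) it remains to show that every element of
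\[
F^{\log}(S\times(U_1\cap U_2))=F'(S\times T)=F'(S\times\A_+)+\lambda F'(S)+F'(S\times\A_-)
\]
is a sum of sections over $S\times U_1$ and $S\times U_2$. The elements of the first two terms are sums of symbols in $x$ and $u$, so they extend to $S\times U_1$. The third term is $F^{\log}(S\times\AN\times\A^1)$, in the coordinates $(x,v)$. It pulls back to $S\times U_2$ along $(y,v)\mapsto(yv,v)$.

\emph{Centres of codimension $r\geq3$.} Working locally, let $Z=D_1\cap\dots\cap D_r$ be the centre and put $Z'=D_1\cap\dots\cap D_{r-1}$. Consider the blow-up of the product of the ideals of $Z$ and $Z'$. It is obtained from $\Bl_{Z'}X$ by blowing up a stratum of codimension $2$, and from $\Bl_ZX$ by blowing up a stratum of codimension $r-1$. We conclude by induction on $r$.
\end{proof}

\section{Proof of the comparison for sheaves}

From now on, the cohomology of log schemes is dividing Nisnevich cohomology unless stated otherwise. The next lemma produces Laurent expansions, and we will use it for both sheaves and complexes.

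\begin{lemma}\label{lem:expansion}
Let $K\in\cD(\Shltr(k))$, and assume that $H^n=H^n(-,K)$ and $H^{n+1}=H^{n+1}(-,K)$ are $\bcube$-invariant. Let $Y\in\SmlSm(k)$. Then every $a\in H^n(Y\times T)$ is the sum of the restrictions of classes $a_\pm\in H^n(Y\times\A_\pm)$ and $\ell\in H^n(Y\times\Gml)$, where $\ell(st)=\ell(s)+\ell(t)$ in $H^n(Y\times T^2)$.
\end{lemma}

\begin{proof}
The map $H^{n+1}(Y\times\bcube)\to H^{n+1}(Y\times\A_+)$ is injective, since its composite with evaluation at $1$ is bijective. By Mayer--Vietoris for $\bcube=\A_+\cup(\A_-,\infty)$, we can write $a=a_++b$ with $b\in H^n(Y\times(\A_-,\infty))$. Exchanging $0$ and $\infty$, we can write $b=a_-+b'$ on $Y\times T$, with $b'\in H^n(Y\times(\A_+,0))$. The classes $b-a_-$ and $b'$ agree on $Y\times T$, so they come from a class $\ell$ on $Y\times\Gml$. Moving a constant to $a_+$, we may assume that $\ell(1)=0$.

Consider the finite flat map $T\times\P^1\to T\times\P^1$ given by $(c,y)\mapsto(c,w)=(c,y+c/y)$. The pullback of the divisor $w=\infty$ is the reduced divisor $\{y=0\}+\{y=\infty\}$. So this map and the projection to $y$ define a log correspondence $\Gamma$ from $T\times\bcube$ to $\Gml$. It sends $(c,w)$ to the cycle of roots of $y^2-wy+c$. By $\bcube$-invariance, $\Gamma^*\ell$ does not depend on $w$. Its values at $(st,s+t)$ and $(st,st+1)$ are $\ell(s)+\ell(t)$ and $\ell(st)+\ell(1)$, so these agree.
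\end{proof}

We can now prove Theorem \ref{thm:intro-heart}.

\begin{thm}\label{thm:heart}
Let $G\in\Shltr(k)$ and $F=\omega_\sharp G$. The following are equivalent:
\begin{enumerate}
\item[(a)] $G\in\logCI(k)$;
\item[(b)] $H^0(-,G)$ and $H^1(-,G)$ are $\bcube$-invariant;
\item[(c)] $F$ is a Laurent sheaf, and the unit $G\to\omega^*F$ is an isomorphism onto $F^{\log}$.
\end{enumerate}
In particular, $\omega_\sharp\colon\logCI(k)\to\Lau(k)$ is an equivalence with inverse $F\mapsto F^{\log}$.
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Proposition \ref{prop:invariant}. The last assertion follows from (c), Proposition \ref{prop:invariant} and the equality $\omega_\sharp F^{\log}=F$. So assume (b).

We first show that $G\to\omega^*F$ is injective. It is enough to show that no nonzero section of $G$ is supported on a boundary component, and this can be checked on stalks. Let $X$ be of the form \eqref{eq:local}, and let $E=V(t_n)$ with the boundary $V(t_1\cdots t_{n-1})$. The square
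\begin{equation}\label{eq:square}
\begin{array}{ccc}
X-E&\longrightarrow&X\\
\downarrow&&\downarrow\\
E\times\A_-&\longrightarrow&E\times(\P^1,0)
\end{array}
\end{equation}
is a limit of strict Nisnevich squares. So a section on $X$ supported on $E$ extends by zero to $E\times(\P^1,0)$. The extension vanishes at $1$, hence it is zero by (b). From now on we regard $G$ as a subsheaf of $\omega^*F$.

Let $X\in\Sm(k)$. A section of $F$ on $X\times\P^1$ restricts to $X\times\bcube$ and to $X\times(\P^1,0)$. So it is constant on $X\times\A_+$ and on $X\times\A_-$, and therefore constant. By Lemmas \ref{lem:expansion} and \ref{lem:criterion}, $F$ is Laurent.

Next we show that $F^{\log}\subseteq G$. Let $Y\in\SmlSm(k)$, and let $a\in G(Y\times T)$ lie in $\lambda F(Y^\circ)$. Decompose $a$ as in Lemma \ref{lem:expansion}. The uniqueness in \eqref{eq:L} gives $a=\ell$, so $a\in G(Y\times\Gml)$. Applying this to one variable at a time, we get $\lambda^rF(U)\subseteq G(U\times(\Gml)^r)$ for $U\in\Sm(k)$. A symbol $b(t_J)$ on $X$ is the pullback of $b$ along the map $X\to\ul X\times(\Gml)^J$ given by $t_J$. So it lies in $G(X)$, and we conclude by Proposition \ref{prop:structure}(1).

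Conversely, let $a\in G(X)$ and let $\rho$ be a trait of $X$. It defines a map of log schemes $(\eta\{t\},V(t))\to X$, so $\rho^*a$ is a section of $G$ on $(\eta\{t\},V(t))$. The section $\rho^*a-\pol(\rho^*a)$ lies in $F^{\log}\subseteq G$. Hence $\pol(\rho^*a)\in G(\eta\times\A_-)$ also extends to $(\eta\{t\},V(t))$. By Nisnevich descent it extends to $\eta\times(\P^1,0)$. It is therefore constant, and so zero. This shows that $G\subseteq F^{\log}$.
\end{proof}

\begin{remark}\label{rmk:examples}
Over a perfect field, every reciprocity sheaf is Laurent, by \cite{SaitoLog} and Theorem \ref{thm:heart}. The converse fails. Let $k=\mathbb C$, and let $F(X)$ be the group of holomorphic functions on $X(\mathbb C)$, with transfers given by summation over fibres. Classical Laurent expansions show that $F$ is Laurent, with $\lambda F=0$. So $F$ comes from $\logCI(\mathbb C)$. The value of $e^t\in F(\A^1)$ on the divisor of $1-t^{-n}$ is $n\sum_{j\geq1}1/(jn)!\neq0$ for every $n\geq1$. So $e^t$ has no modulus, and $F$ is not a reciprocity sheaf.
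\end{remark}

\begin{remark}\label{rmk:sharp}
The hypothesis on $H^1$ in (b) cannot be dropped. Let $F=\Z_{\tr}(\A^1)$. For connected $X$, the group $F(X)$ is the group completion of the monoid of monic polynomials over $\cO(X)$. Hence $G(X)=F(\ul X)$ is a $\bcube$-invariant sheaf with log transfers. Comparing prime cycles in the identity $\ell(st)=\ell(s)+\ell(t)$ shows that $\lambda F(k)=0$. The graph of $t+t^{-1}$ is a prime cycle in $F(T)$ that extends neither to $\A_+$ nor to $\A_-$. So $F$ is not Laurent, and $G\notin\logCI(k)$.

Transfers are also essential. Let $F$ be the free abelian sheaf on $\P^1-\{0,1,\infty\}$. Then $F^{\A^1}=F^T=F$, so \eqref{eq:L} is bijective. But the identity of $\P^1-\{0,1,\infty\}$ gives a nonzero \v Cech class in $H^1(\A^1,F)$, for the cover by $\A^1-\{0\}$ and $\A^1-\{1\}$. So Theorem \ref{thm:acyclic} fails for $F$. We have no criterion on sections for the heart without transfers.
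\end{remark}

\section{Proof of the comparison for complexes}

We first show that $\omega_\sharp$ lands in the expected subcategory.

\begin{prop}\label{prop:lands}
Let $K\in\logDM(k)$. Then the cohomology sheaves of $\omega_\sharp K$ are Laurent. If $\omega_\sharp K=0$, then $K=0$.
\end{prop}

\begin{proof}
We omit the coefficients $K$ from the notation. Let $Y$ be essentially smooth, and let $Z\subseteq\A^1_Y$ be closed and finite over $Y$, with image $Z_0$. We claim that the map
\begin{equation}\label{eq:key}
H^*_Z(Y\times\A^1)\to H^*_{Z_0\times\A^1}(Y\times\A^1)
\end{equation}
is zero. A class in the image extends to a class on $Y\times\P^1$ with support over $Z_0$, whose restriction to $\infty$ is zero. By $\bcube$-invariance with supports, this class vanishes on $Y\times(\P^1,0)$. So it vanishes at $1$, hence on $Y\times\bcube$, hence on $Y\times\A^1$. This proves the claim. Thus both parts of Lemma \ref{lem:efface} apply, in all degrees, to $\omega_\sharp K$ and to $R\Gamma(-\times T,K)$.

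Let $F=\cH^n(\omega_\sharp K)$. By Lemma \ref{lem:efface}(1), sections of $F$ are determined by their values at generic points. Moreover, $H^n(C)\to F(C)$ is surjective if $C$ is an essentially smooth scheme of dimension one, by cohomological dimension. We check the conditions of Lemma \ref{lem:criterion}.

For (a) we may replace $X$ by a generic point $\eta$. A section of $F$ on $\eta\times\P^1$ lifts to $H^n(\eta\times\P^1)$. The restriction of the lift to $\eta\times\A^1$ factors through $\eta\times\bcube$, so it is constant. Hence the section is constant.

For (b), by Lemma \ref{lem:expansion} it is enough to show that $H^n(S\times T)\to F(S\times T)$ is surjective for $S$ henselian. Let $a\in F(S\times T)$, let $\eta$ be the generic point of $S$, and lift the restriction of $a$ to a class $a_\eta\in H^n(\eta\times T)$. Let $x\in S$ have codimension one, and put $Y=\Spec\cO_{S,x}$. Consider the boundary of $a_\eta$ in $H^{n+1}_{x\times T}(Y\times T)$. It vanishes at the generic point of $x\times T$, because $a$ is a class in $H^n$ of the henselization at that point. So it comes from $H^{n+1}_Z(Y\times T)=H^{n+1}_Z(Y\times\A^1)$ for a finite set $Z$ of closed points of $x\times T$. It is then zero, by the vanishing of \eqref{eq:key}. By Lemma \ref{lem:efface}(2), $a_\eta$ extends to a class in $H^n(S\times T)$. The image of this class in $F(S\times T)$ agrees with $a$ at the generic point, so it equals $a$.

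Finally, assume that $\omega_\sharp K=0$. We show that $R\Gamma(X)=0$, by induction on the maximal number $n$ of boundary components through a point of $X$. We may assume that $X$ has the form \eqref{eq:local}, with $n\geq1$. In \eqref{eq:square} we have $R\Gamma(E\times(\P^1,0))\simeq R\Gamma(E)$. So the three corners other than $X$ have no cohomology by induction, and neither does $X$.
\end{proof}

For a Laurent sheaf $F$, the counit $\omega^\sharp F\to F^{\log}$ is the sheafification of the inclusion of $\Fil_0$. So it is injective, with cokernel
\[
Q_F=a_{\dNis}(F^{\log}/\Fil_0)\in\Shltr(k).
\]
We will show that $LQ_F=0$. The homotopies that we need live on blow-ups of $X\times\bcube$.

\begin{constr}\label{constr:cyl}
Let $X\in\SmlSm(k)$, and let $s$ be the coordinate of $\Gml$. Take a modification of $X\times\Gml$, and remove from its boundary the strict transform $Y_0$ of $\ul X\times0$. We call the result $Y$ a \emph{cylinder} over $X$. Its interior is $X^\circ\times\A^1$, and $Y\to X\times\bcube$ is a composite of blow-ups as in Theorem \ref{thm:BPO}(3). Let $Y_1$ be the fibre of $Y$ over $s=1$. With their induced boundaries, $Y_0$ and $Y_1$ are strict closed subschemes of $Y$. Each of them is a modification of $X$, as one sees one blow-up at a time. A modification of a cylinder is a cylinder. The cylinders over a modification of $X$ are cofinal among the cylinders over $X$.

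Let $\cA$ be the abelian category of presheaves on $\SmlSm(k)$ that invert modifications. For $A\in\cA$ put
\[
\cP A(X)=\colim_YA(Y),
\]
a filtered colimit over the cylinders $Y$ over $X$. Restriction to $Y_0$ and to $Y_1$ gives maps $e_0,e_1\colon\cP A(X)\to A(X)$. Both are retractions of the pullback $A(X)\to\cP A(X)$.

We check functoriality in $X$. Let $\alpha\in\lCor(X',X)$ and let $Y$ be a cylinder over $X$. By \eqref{eq:lift} there is a cylinder $Y'$ over $X'$ such that $\alpha\times\mathrm{id}$ is a log correspondence from $(\ul Y',\partial Y'+Y'_0)$ to $(\ul Y,\partial Y+Y_0)$. Let $V$ be the normalization of one of its components. Locally on $V$, an equation of a component of $\partial Y$ is a unit times a monomial in the equations of the components of $\partial Y'+Y'_0$. It is invertible over $X'^\circ\times\A^1$, which contains the generic points of $Y'_0$. As $V$ is finite over $\ul Y'$, the equation of $Y'_0$ does not occur in the monomial. So $\alpha\times\mathrm{id}\in\lCor(Y',Y)$. If $\alpha$ is a morphism, so is this lift, being finite and birational over $\ul Y'$.

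Log correspondences are determined by their interiors. It follows that $\cP$ is an exact endofunctor of $\cA$ that commutes with colimits, and that $e_0$ and $e_1$ are natural. The same holds for objects of $\cA$ with log transfers. For a complex $A$ in $\cA$, put
\[
\Phi A=\operatorname{Cone}\bigl((e_0,e_1)\colon\cP A\to A\oplus A\bigr),
\]
and let $\epsilon\colon A\to\Phi A$ be the inclusion of the second summand. Finally, let $\Phi^\infty A$ be the colimit of the maps $\Phi^m(\epsilon)\colon\Phi^mA\to\Phi^m\Phi A$. The functor $\Phi^\infty$ preserves quasi-isomorphisms, cones, filtered colimits and log transfers.
\end{constr}

\begin{lemma}\label{lem:contract}
Let $F$ be a Laurent sheaf, $r\geq1$ and $q\geq0$. Put $A=H^q(-,a_{\dNis}\gr_r)\in\cA$. Then $\Phi^\infty A$ is acyclic.
\end{lemma}

\begin{proof}
Put $B=H^q_{\sNis}(-,\gr_r)$. By Theorem \ref{thm:BPO}(2), $A(X)$ is the colimit of $B$ over the modifications of $X$.

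\emph{Step 1.} We construct maps $h\colon B(X)\to\cP A(X)$, natural for strict closed immersions in $\SmlSm(k)$, such that $e_0h=0$ and $e_1h$ is the canonical map $B\to A$.

Choose a cylinder $\pi\colon Y\to X$ that dominates the blow-up of $D_j\times0$ for every component $D_j$ of $\partial X$. Locally on $Y$, let $t'_j$ be the quotient of $t_j$ by a generator of the pullback of the ideal of $D_j\times0$. It is well defined up to a unit, and it divides $t_j$. It is a unit along $Y_0$, and it is a unit multiple of $t_j$ along $Y_1$. We claim that
\[
b(t_J)\longmapsto b(t'_J),\qquad |J|=r,
\]
defines a map of sheaves $(\gr_r)_X\to\pi_*(\gr_r)_Y$. The class of $b(t'_J)$ does not depend on the choice of the $t'_j$. By Proposition \ref{prop:structure}(1), we must show that it vanishes if $b|_{D_J}=0$. At a point of $Y$, write each $t'_j$ as a unit times a monomial in equations of the boundary components of $Y$, and expand. Modulo $\Fil_{r-1}$, we are left with multiples of symbols $b((\tau_j)_{j\in J})$, where the $\tau_j$ define distinct components and $\tau_j$ divides $t_j$. The stratum $V((\tau_j)_{j\in J})$ maps to $D_J$, so $b$ vanishes on it. By Proposition \ref{prop:structure}(1) for $Y$, these symbols vanish in $\gr_r$. This proves the claim.

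Taking $H^q$ gives $h\colon B(X)\to B(Y)\to\cP A(X)$, which does not depend on $Y$. The behaviour of $t'_j$ along $Y_0$ and $Y_1$ gives the values of $e_0h$ and $e_1h$; for $e_0$ we use that $r\geq1$. Let $X'\to X$ be a strict closed immersion in $\SmlSm(k)$. It is transversal to all strata, so $Y\times_XX'$ is a cylinder over $X'$. The functions $t_j$ and $t'_j$ restrict to the corresponding functions for $X'$. Hence $h$ commutes with restriction to $X'$.

\emph{Step 2.} We show that $\Phi^m(\epsilon)$ is zero on cohomology for every $m$, which proves the lemma. Fix $X$. Call the modifications of $X$ its $0$-cylinders, and call a cylinder over an $(m-1)$-cylinder an $m$-cylinder. An $m$-cylinder has interior $X^\circ\times\A^m$. The $m$-cylinders form a cofiltered system that is closed under modifications, so
\[
\cP^mA(X)=\colim_YA(Y)=\colim_YB(Y).
\]

A \emph{face} $\sigma$ of $\A^m$ is obtained by setting some of the coordinates equal to $0$ or $1$. For an $m$-cylinder $Y$, let $Y_\sigma$ be the closure of $X^\circ\times\sigma$, with the induced boundary. Then $Y_\sigma$ is a $(\dim\sigma)$-cylinder and $Y_\sigma\to Y$ is a strict closed immersion in $\SmlSm(k)$. This follows by induction on $m$: if $Y$ is a cylinder over $Y'$ and $\sigma$ lies over the face $\sigma'$ of $\A^{m-1}$, then $Y_\sigma$ is the cylinder $Y\times_{Y'}Y'_{\sigma'}$ or one of its two ends. For fixed $\sigma$, the $Y_\sigma$ are cofinal among the $(\dim\sigma)$-cylinders $Y''$. Indeed, by the functoriality in Construction \ref{constr:cyl}, the projection $X^\circ\times\A^m\to X^\circ\times\sigma$ extends to a map $Y\to Y''$ for a suitable $Y$.

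For a complex of presheaves $M$, let $C(Y,M)$ be the total complex of $\bigoplus_\sigma M(Y_\sigma)[\dim\sigma]$, with the signed restrictions to faces as differential. Unwinding the definition of $\Phi^m$, we see that $\Phi^m(\epsilon)\colon\Phi^mA(X)\to\Phi^m\Phi A(X)$ is the filtered colimit, over the $m$-cylinders $Y$, of the maps
\[
C(Y,B)\to C(Y,\Phi A).
\]
By Step 1, $h$ is a null-homotopy of $B(Y_\sigma)\to\Phi A(Y_\sigma)$ that commutes with restriction to faces. So each of these maps is null-homotopic.
\end{proof}

\begin{prop}\label{prop:vanish}
Let $Q\in\cD(\Shltr(k))$ be a complex each of whose cohomology sheaves is of the form $Q_F$ for some Laurent sheaf $F$. Then $LQ=0$.
\end{prop}

\begin{proof}
Let $I$ be a K-injective model of $Q$. It is a complex in $\cA$ with log transfers, and $I(X)=R\Gamma(X,Q)$. We first show that $\Psi(Q)=\Phi^\infty I$ is acyclic. For this we may forget transfers.

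Assume that $Q=Q_F$ is a sheaf. By Theorem \ref{thm:BPO}(1), $I$ represents $R\Gamma(-,Q_F)$ computed without transfers. The sheaf $Q_F$ has an exhaustive increasing filtration with graded pieces $a_{\dNis}\gr_r$, for $r\geq1$. Each complex $R\Gamma(-,a_{\dNis}\gr_r)$ is the colimit of its truncations, which are finite extensions of shifts of the presheaves of Lemma \ref{lem:contract}. Hence $\Psi(Q_F)$ is acyclic. Since $\Psi$ is exact and commutes with sums, $\Psi(Q)$ is acyclic whenever $Q$ is bounded below.

In general we deduce that $\Psi(Q)\simeq\Psi(\tau^{\leq-n}Q)$ for all $n$. Let $d=\dim X$. A $j$-cylinder over $X$ has dimension $d+j$, so its cohomology with coefficients in $\tau^{\leq-n}Q$ lies in degrees at most $d+j-n$. This cohomology contributes to $\Phi^m$ with the shift $[j]$. So the cohomology of $\Psi(\tau^{\leq-n}Q)(X)$ lies in degrees at most $d-n$. Letting $n$ grow, we see that $\Psi(Q)$ is acyclic.

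Now let $J$ be a $\bcube$-local K-injective complex. By Theorem \ref{thm:BPO}(3), $J(X)\to J(Y)$ is a quasi-isomorphism for every cylinder $Y$ over $X$. So $J\to\cP J$, $J\to\Phi J$ and $J\to\Phi^\infty J$ are quasi-isomorphisms of complexes of presheaves with log transfers. For any chain map $f\colon I\to J$, the composite $I\to J\to\Phi^\infty J$ factors through the acyclic complex $\Phi^\infty I$. Sheafifying, we find that $f=0$ in $\cD(\Shltr(k))$. So $Q$ has no nonzero map to a $\bcube$-local complex.
\end{proof}

We conclude with the proof of Theorem \ref{thm:intro-derived}. Let $\cD_{\Lau}\subseteq\cD(\Shtr(k))$ be the full subcategory of complexes with Laurent cohomology sheaves.

\begin{thm}\label{thm:derived}
The functor $\omega_\sharp\colon\logDM(k)\to\cD_{\Lau}$ is an equivalence, with inverse $L\omega^\sharp$. For $K\in\logDM(k)$ we have $\cH^n(K)\cong\cH^n(\omega_\sharp K)^{\log}$. In particular:
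\begin{enumerate}
\item the standard $t$-structure of $\cD(\Shltr(k))$ restricts to $\logDM(k)$, with heart $\logCI(k)$;
\item $\Ext^q_{\Shltr(k)}(G,G')\cong\Ext^q_{\Shtr(k)}(\omega_\sharp G,\omega_\sharp G')$ for all $G,G'\in\logCI(k)$ and all $q\geq0$;
\item $\Lau(k)$ is closed under kernels, cokernels and extensions in $\Shtr(k)$.
\end{enumerate}
\end{thm}

\begin{proof}
We claim that for $M\in\cD_{\Lau}$, the map $\omega^\sharp M\to L\omega^\sharp M$ induces on cohomology sheaves the inclusions
\begin{equation}\label{eq:claim}
\omega^\sharp\cH^n(M)\hookrightarrow\cH^n(M)^{\log}.
\end{equation}
If $M=F$ is a sheaf, this holds because $F^{\log}$ is $\bcube$-local (Proposition \ref{prop:invariant}) and $LQ_F=0$ (Proposition \ref{prop:vanish}). It follows for bounded $M$ by induction on the amplitude, and for bounded below $M$ by passing to the colimit of the truncations. For arbitrary $M$, the complexes $L\omega^\sharp\tau^{\geq-n}M$ therefore form a Postnikov tower. Its limit $N$ is $\bcube$-local, and $\omega^\sharp M\to N$ induces \eqref{eq:claim} on cohomology sheaves. The cone of this map satisfies the hypothesis of Proposition \ref{prop:vanish}. So $N=L\omega^\sharp M$, which proves the claim.

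Applying $\omega_\sharp$ to \eqref{eq:claim}, we see that the unit $M\to\omega_\sharp L\omega^\sharp M$ is an equivalence for $M\in\cD_{\Lau}$. By Proposition \ref{prop:lands}, $\omega_\sharp$ maps $\logDM(k)$ to $\cD_{\Lau}$ and is conservative. By the triangle identity, the counit $L\omega^\sharp\omega_\sharp K\to K$ is then an equivalence too. This proves the first assertion, and the formula for $\cH^n(K)$ follows from the claim.

The cohomology sheaves of a $\bcube$-local complex thus lie in $\logCI(k)$. By the hypercohomology spectral sequence its truncations are $\bcube$-local, which gives (1). Assertion (2) is a special case of full faithfulness. Finally, $\cD_{\Lau}$ is the essential image of a fully faithful exact functor. So it is closed under shifts and cones, which gives (3).
\end{proof}

\end{document}
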